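\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbf{F}}
\newcommand\opr[1]{\operatorname{#1}}
\def\Aut{\opr{Aut}}
\def\End{\opr{End}}
\def\GL{\opr{GL}}
\def\UT{\opr{UT}}
\def\sr{\opr{sr}}
\newcommand\gen[1]{\left\langle#1\right\rangle}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}

\begin{document}

\title{The rank forced by a finite quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
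A finite group $G$ \emph{forces} $H$ if $H$ embeds in every finite cover of $G$.
By classical results of Thompson, Mann and Ol'shanskii, the largest elementary abelian group forced by $C_p^d$ has rank of order $\sqrt d$.
We show that this loss is peculiar to elementary abelian quotients.
If $F$ is a finite group of order divisible by $p$, then $F^d$ forces $p$-rank at least $d/(10\log_2 d)$, unless $F$ has a normal $p$-complement and elementary abelian Sylow $p$-subgroups, in which case the forced rank has order $\sqrt d$.
The main tool is a structure theorem: a finite $p$-group of normal rank $k$ has a normal subgroup $H$ such that $\Phi(H)$ is abelian and the quotient by $H$ has sectional rank $O(k\log k)$.
We also show that, for fixed $p$, the group $\GL_n(p)$ has a section $C_{p^2}^d$ with $d=n^{2-o(1)}$, which answers a question of Halasi, Podoski, Pyber and Szab\'o.
\end{abstract}

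\maketitle

\section{Introduction}

How much of the rank of a finite group must survive when we pass to a cover?
Following Eberhard, Guralnick, Schildkraut and Tracey~\cite{EGST}, say that a finite group $G$ \emph{forces} $H$ if $H$ embeds in every finite group that maps onto $G$.
They proved that the groups forced by some $G$ are exactly the direct products, over distinct primes $p$, of groups $C_{p^m}\times C_p^n$ \cite[Theorem~1.3]{EGST}.
So, apart from one cyclic factor for each prime, rank is the only thing a quotient can force, and it remains to ask how much.

\begin{definition}
Let $G$ be a finite group, let $p$ be a prime, and write $d(G)$ for the least number of generators of $G$.
\begin{enumerate}
\item The \emph{$p$-rank} $r_p(G)$ is the largest $k$ such that $C_p^k$ embeds in $G$.
\item The \emph{forced $p$-rank} $\rho_p(G)$ is the largest $k$ such that $G$ forces $C_p^k$. Equivalently, it is the least $p$-rank of a finite cover of $G$.
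\item If $G$ is a $p$-group, its \emph{normal rank} is the maximum of $d(A)$ over abelian normal subgroups $A$, and its \emph{sectional rank} $\sr(G)$ is the maximum of $d(H)$ over all subgroups $H$.
\end{enumerate}
\end{definition}

For elementary abelian groups the order of magnitude of $\rho_p$ has been known since the 1970s.
In the following theorem the lower bound is due to Thompson \cite[III, 12.3]{huppert} and Mann \cite{mann}.
The upper bound is due to Ol'shanskii \cite{olshanskii}, whose covers are $p$-groups of class two (see also \cite{HPPS}).

\begin{theorem}[Thompson--Mann, Ol'shanskii]\label{thm:classical}
For every prime $p$ and all $d\ge0$,
\[
 \sqrt{d/2}\le \rho_p(C_p^d)\le 2\sqrt{2d}+3 .
\]
\end{theorem}

In this note we show that the square root disappears as soon as the quotient is at all more complicated.

\begin{theorem}\label{thm:main}
Let $F$ be a finite group with Sylow $p$-subgroup $S\ne1$, and let $d\ge2$.
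\begin{enumerate}
\item If $S$ is elementary abelian and $F$ has a normal $p$-complement, then
\[
 \sqrt{d/2}\le\rho_p(F^d)\le 2\sqrt{2d\,r_p(F)}+3 .
\]
\item In all other cases,
\[
 \frac{d}{10\log_2 d}\le \rho_p(F^d)\le d\,r_p(F).
\]
\end{enumerate}
\end{theorem}

Thus $\log\rho_p(F^d)/\log d$ always tends to $1/2$ or $1$.
For example, $C_{p^2}^d$ forces $p$-rank $d^{1-o(1)}$.
For fixed $p$, the only previous lower bound that we know in this case is the one of order $\sqrt d$ inherited from Theorem~\ref{thm:classical}.
It follows that the forced rank of every abelian $p$-group is determined up to a logarithmic factor.

\begin{corollary}\label{cor:abelian}
Let $G$ be an abelian $p$-group with $a$ cyclic factors of order $p$ and $b$ cyclic factors of larger order. Then
\[
 \max\left\{\sqrt{a/2},\ \frac{b}{10\log_2(b+2)}\right\}\le\rho_p(G)\le 2\sqrt{2a}+b+3 .
\]
\end{corollary}

The reason behind these results is the following structure theorem.
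It makes no assumption on the order or the exponent.

\begin{theorem}\label{thm:structure}
Let $k,c\ge2$ and $\ell=\min\{k,c\}$.
Let $P$ be a finite $p$-group of normal rank at most $k$ and class at most $c$.
Then $P$ has a normal subgroup $H$ of class at most two such that $\Phi(H)$ is abelian and
\[
 \sr(P/H)\le 9k\log_2\ell .
\]
\end{theorem}

A group of normal rank $k$ may need on the order of $k^2$ generators.
The theorem confines this quadratic behaviour to a single elementary abelian layer, as in Ol'shanskii's examples.
Indeed, in the series $1\le\Phi(H)\le H\le P$ the bottom factor has rank at most $k$ and the top factor has sectional rank $O(k\log k)$.
The proof builds on an argument of Thompson, in the general form given to it by Gonz\'alez-S\'anchez and Klopsch~\cite{GK}.

The Thompson--Mann bound is proved by fixing one maximal elementary abelian normal subgroup, of rank $n$ say, and counting generators of $p$-subgroups of $\GL_n(p)$.
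Halasi, Podoski, Pyber and Szab\'o showed that an abelian $p$-subgroup of $\GL_n(p)$ has at most $n$ cyclic factors of order greater than $p$.
They asked whether a bound $O(n)$ also holds for abelian sections \cite[Question~3.1]{HPPS}.
A positive answer would give a linear lower bound for $\rho_p(C_{p^2}^d)$ by the classical method.
We show that the answer is negative in a strong sense.

\begin{theorem}\label{thm:linear}
Let $F$ be a finite $p$-group.
There is a constant $\kappa=\kappa(F)$ such that, for all large $n$, some $p$-subgroup of $\GL_n(p)$ maps onto $F^d$ with
\[
 d\ge n^2e^{-\kappa\sqrt{\log n}} .
\]
\end{theorem}

Two questions are left open.
We have not been able to remove the logarithm from Theorems~\ref{thm:main} and~\ref{thm:structure}: is $\rho_p(C_{p^2}^d)$ at least a constant multiple of $d$?
Nor do we determine the constant in Theorem~\ref{thm:classical}, where the best lower bound remains $(2-o(1))\sqrt d$ (see \cite{HPPS}).

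\section{Groups of small normal rank}\label{sec:structure}

All groups in this section are finite $p$-groups.
We write $\mho_a(X)=\gen{x^{p^a}:x\in X}$ and $[Y,{}_jX]=[Y,X,\dots,X]$, with $j$ copies of $X$.
For normal subgroups $X$ and $Y$, the three subgroup lemma gives
\begin{equation}\label{eq:hall}
 [\gamma_i(X),Y]\le[Y,{}_iX].
\end{equation}
We also use the following form of Hall's collection formula \cite[Theorem~2.4]{FGJ}:
\begin{equation}\label{eq:collection}
 [\mho_a(X),Y]\equiv\mho_a([X,Y])
 \quad\text{modulo}\quad
 \prod_{v=1}^a\mho_{a-v}\bigl([Y,{}_{p^v}X]\bigr).
\end{equation}

We work with a variant of the Zassenhaus series in which taking a $p$th power multiplies weight by $\sqrt2$ instead of $p$.
For real $t\ge1$, call a pair of integers $(i,a)$ with $i\ge1$ and $a\ge0$ \emph{$t$-large} if $2^{a/2}i\ge t$.
Define
\[
 W_t(H)=\prod_{(i,a)}\mho_a(\gamma_i(H)),
 \qquad
 L_t(H)=\prod_{(i,a)}\mho_a(\gamma_{i+1}(H)),
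\]
where both products are over the $t$-large pairs.
These subgroups are characteristic, are monotone in $H$, and are preserved by epimorphisms.
We have
\[
 W_1(H)=H,\qquad W_{\sqrt2}(H)=\Phi(H),\qquad W_2(H)=H'\mho_2(H).
\]
The reason for the weight $\sqrt2$ is part (2) of the next lemma.
In the terminology of \cite{GK}, it says that $W_t$ is \emph{interchangeable}.
The case $t=2$ is already in \cite{GK}.

\begin{lemma}\label{lem:interchange}
Let $t\ge1$ and $L=L_t(H)$. Then
\begin{enumerate}
\item $[W_t(H),H]=L$, and
\item if $t\ge2$ and $C\trianglelefteq H$, then $[W_t(C),H]\le[W_t(H),C]\,\mho_1(L)\,[L,H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma_i=\gamma_i(H)$, and let $(i,a)$ be $t$-large.
If $X\le\gamma_i$ and $Y$ are normal subgroups of $H$, then the modulus in \eqref{eq:collection} is contained in
\[
 E(i,a)=\prod_{v=1}^a\mho_{a-v}(\gamma_{p^vi+1}).
\]
In particular $[\mho_a(\gamma_i),H]\equiv\mho_a(\gamma_{i+1})$ modulo $E(i,a)$.
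Each pair $(p^vi,a-v)$ is again $t$-large, so $E(i,a)\le L$, and hence $[W_t(H),H]\le L$.
The same congruence gives $\mho_a(\gamma_{i+1})\le[W_t(H),H]$ by induction on $a$.
This proves (1).

Now let $t\ge2$. We claim that $E(i,a)\le\mho_1(L)[L,H]$.
If $1\le v<a$, then $(p^vi,a-v-1)$ is $t$-large because $p^v\ge2^{(v+1)/2}$.
So the $v$th factor of $E(i,a)$ lies in $\mho_1(L)$.
For the factor with $v=a\ge1$ it suffices to check that $p^ai-1\ge t$, since then $\gamma_{p^ai}\le L$ and $\gamma_{p^ai+1}\le[L,H]$.
If $a\ge2$, then $p^ai\ge2^{a/2}t\ge t+1$.
If $a=1$, then $i\ge2$, and $pi-1\ge3i/2\ge t$.
This proves the claim.

By \eqref{eq:hall} we have $[\gamma_i(C),H]\le[H,{}_iC]\le[\gamma_i,C]$.
Applying \eqref{eq:collection} twice,
\begin{align*}
 [\mho_a(\gamma_i(C)),H]
 &\le\mho_a([\gamma_i(C),H])\,E(i,a)\\
 &\le\mho_a([\gamma_i,C])\,E(i,a)
 \le[\mho_a(\gamma_i),C]\,E(i,a).
\end{align*}
Taking the product over all $t$-large pairs gives (2).
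\end{proof}

\begin{lemma}\label{lem:abelian}
Let $t\ge2$ and $s=t/\sqrt2$.
If $W_t(H)\le Z(H)$, then $W_s(H)$ is abelian and $\mho_1(W_s(H))\le W_t(H)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:interchange}(1) we have $L_t(H)=1$.
Let $(i,a)$ be $s$-large and let $j\ge\max\{i,2\}$.
By \eqref{eq:collection},
\[
 [\mho_a(\gamma_i),\gamma_j]\le\prod_{v=0}^a\mho_{a-v}(\gamma_{j+p^vi}).
\]
Since $j-1\ge i/2$, for each $v$ we have
\[
 2^{(a-v)/2}(j+p^vi-1)\ge 2^{-v/2}\bigl(2^v+\tfrac12\bigr)s\ge\sqrt2\,s=t .
\]
So the product lies in $L_t(H)=1$.
Thus two factors of $W_s(H)$, equal or not, commute unless both have $i=1$.

In particular $L_s(H)$ is abelian, because it is generated by factors of $W_s(H)$ with $i\ge2$.
The $p$th powers of its defining generators lie in $L_t(H)$, so $\mho_1(L_s(H))=1$.

The factors of $W_s(H)$ with $i=1$ all lie in $N=\mho_a(H)$, where $a$ is least with $2^{a/2}\ge s$.
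We have $[N,H]\le L_s(H)$ by Lemma~\ref{lem:interchange}(1).
So \eqref{eq:collection}, with $X=H$ and $Y=N$, gives
\[
 [N,N]\le\prod_{v=0}^a\mho_{a-v}\bigl([N,{}_{p^v}H]\bigr)
 \le\mho_1(L_s(H))\,\gamma_{p^a+1}=\gamma_{p^a+1}.
\]
Since $p^a\ge s^2\ge t$, the last group lies in $L_t(H)=1$.
Hence $W_s(H)$ is abelian.
The $p$th powers of its defining generators lie in $W_t(H)$, which gives the last assertion.
\end{proof}

Applying the lemma to quotients of $H$, we see that all the factors of the series
\begin{equation}\label{eq:series}
 H=W_1(H)\ge W_{\sqrt2}(H)\ge W_2(H)\ge\dots\ge W_{2^{m/2}}(H)
\end{equation}
are elementary abelian.

The next lemma is the argument of Thompson mentioned in the introduction (compare \cite[Theorem~3.3]{GK}).
We keep track of normality, and we work modulo a subgroup centralizing $H$.

\begin{lemma}\label{lem:descent}
Let $t\ge2$, and let $H$ and $Z$ be normal subgroups of $P$ with $[H,Z]=1$.
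Then there is a normal subgroup $H^*$ of $P$, contained in $H$, such that $W_t(H^*)\le Z(H^*)$ and
\[
 |H:H^*|\le|W_t(H)Z:W_t(H^*)Z| .
\]
\end{lemma}

\begin{proof}
We use induction on $|H|$.
Let $W=W_t(H)$ and $L=[W,H]$.
If $L=1$, take $H^*=H$.
Otherwise choose a normal subgroup $M$ of $P$ that has index $p$ in $L$.
Then $\mho_1(L)[L,H]\le M$, so commutation defines a nontrivial bimultiplicative pairing
\[
 W\times H\longrightarrow L/M\cong C_p .
\]
Let $R\le W$ and $C\le H$ be its left and right kernels.
They are normal in $P$, and $|H:C|=|W:R|>1$.

Since $[W,C]\le M$, Lemma~\ref{lem:interchange}(2) gives $[W_t(C),H]\le M$.
Thus $W_t(C)\le R$.
Also $W\cap Z\le R$, and therefore
\[
 |H:C|=|W:R|\le|W:W_t(C)(W\cap Z)|=|WZ:W_t(C)Z| .
\]
Now apply the induction hypothesis to $C$ and multiply the two inequalities.
\end{proof}

Finally we need the following known bound.
For odd $p$ it holds with $k$ in place of $2k$, by results of Alperin and Thompson \cite[III, 12.1 and 12.2]{huppert}.
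For $p=2$ it comes from an argument of Sambale~\cite{sambale}; see \cite[Section~2]{HPPS}.

\begin{theorem}\label{thm:centralizer}
Let $E$ be a maximal elementary abelian normal subgroup of a finite $p$-group $P$.
If $d(E)\le k$, then $\sr(C_P(E))\le2k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $m=\ceil{2\log_2\ell}\ge2$ and $t_j=2^{j/2}$.
We construct normal subgroups $H_m\ge H_{m-1}\ge\dots\ge H_2$ of $P$ such that $W_{t_j}(H_j)\le Z(H_j)$ for each $j$.

\emph{The first step.}
Let $E$ be a maximal elementary abelian normal subgroup of $P$.
Since $|E|\le p^k$ and $P$ has class at most $c$, we have $[E,{}_\ell P]=1$.
If $g\in\gamma_i(P)$, then the endomorphism $g-1$ of $E$ maps $[E,{}_jP]$ into $[E,{}_{j+i}P]$ for all $j$.
Moreover $g^{p^a}-1=(g-1)^{p^a}$ on $E$.
So $g^{p^a}$ centralizes $E$ whenever $p^ai\ge\ell$.
As $t_m\ge\ell$, the subgroup
\[
 K=W_{t_m}(P)
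\]
centralizes $E$, and $\sr(K)\le2k$ by Theorem~\ref{thm:centralizer}.

Lemma~\ref{lem:descent}, with $H=P$, $Z=1$ and $t=t_m$, gives a normal subgroup $H_m$ such that $W_{t_m}(H_m)\le Z(H_m)$ and
\[
 |P:H_m|\le|K:W_{t_m}(H_m)| .
\]
The right-hand side is not bounded in terms of $k$ and $p$, but we can cancel its unbounded part.
Put $K_0=K\cap H_m$, so that $W_{t_m}(K_0)\le W_{t_m}(H_m)\le K_0$.
Dividing by $|H_mK:H_m|=|K:K_0|$ gives
\[
 |P:H_mK|\le|K_0:W_{t_m}(H_m)|\le|K_0:W_{t_m}(K_0)| .
\]
The series \eqref{eq:series} for $K_0$ has $m$ elementary abelian factors, each of rank at most $2k$.
Hence
\begin{equation}\label{eq:first}
 |P:H_mK|\le p^{2km}.
\end{equation}

\emph{The remaining steps.}
Suppose that $j\ge3$ and that $H_j$ has been constructed.
By Lemma~\ref{lem:abelian}, the subgroup $A=W_{t_{j-1}}(H_j)$ is abelian and $\mho_1(A)\le Z(H_j)$.
Since $A$ is normal in $P$, it has rank at most $k$, and so $|AZ(H_j):Z(H_j)|\le p^k$.
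Lemma~\ref{lem:descent}, with $H=H_j$, $Z=Z(H_j)$ and $t=t_{j-1}\ge2$, now gives $H_{j-1}$ with
\begin{equation}\label{eq:later}
 |H_j:H_{j-1}|\le p^k .
\end{equation}

Let $H=H_2$.
Then $H'\le W_2(H)\le Z(H)$, so $H$ has class at most two.
By Lemma~\ref{lem:abelian}, $\Phi(H)=W_{\sqrt2}(H)$ is abelian.
By \eqref{eq:first} and \eqref{eq:later} we have $|P:HK|\le p^{3km-2k}$.
Therefore
\[
 \sr(P/H)\le\sr(K)+\log_p|P:HK|\le3km\le9k\log_2\ell . \qedhere
\]
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:structure} is best possible up to the logarithm and a constant factor.
Let $\UT_n(p)$ denote the unitriangular group, and let $P=\UT_4(p)^n$, which has normal rank at most $6n$.
A subgroup $H$ of class at most two projects to a proper subgroup of each factor.
So if $H$ is normal, then $P/H$ maps onto $C_p^n$.
\end{remark}

\section{Forcing by direct powers}

We first deduce the case of $p$-groups.
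Note that the bound is linear in $k$ when the class is bounded.

\begin{proposition}\label{prop:sections}
Let $P$, $k$ and $\ell$ be as in Theorem~\ref{thm:structure}, and let $F$ be a finite $p$-group that is not elementary abelian.
If $F^d$ is a section of $P$, then $d\le10k\log_2\ell$.
\end{proposition}

\begin{proof}
Passing to a subgroup of $F$, we may assume that $F$ is either $C_{p^2}$ or nonabelian of order $p^3$ and exponent $p$.
Let $G=F^d$, and let $\theta:U\to G$ be an epimorphism with $U\le P$.
Let $H$ be as in Theorem~\ref{thm:structure}, and put $H_0=\theta(H\cap U)$.

The group $G/H_0$ is a section of $P/H$.
So the image $V_0$ of $H_0$ in $V=G/\Phi(G)$ has codimension at most $9k\log_2\ell$.
The group $\Phi(H_0)$ is a section of the abelian normal subgroup $\Phi(H)$ of $P$, so it has rank at most $k$.
It therefore suffices to show that $V_0$ has codimension at least $d-k$.

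If $F=C_{p^2}$, then the $p$th power map is an isomorphism $V\to\Phi(G)$ that sends $V_0$ to $\Phi(H_0)$.
Hence $\dim V_0\le k$, as required.

In the other case $G'\cong\F_p^d$.
The linear functionals on $G'$ that vanish on $H_0'$ form a space of dimension at least $d-k$.
By considering a basis in reduced echelon form, we find one such functional $\lambda$ with at least $d-k$ nonzero coordinates.
The alternating form $\lambda([x,y])$ on $V$ has rank at least $2(d-k)$, and $V_0$ is totally isotropic for it.
So $V_0$ has codimension at least $d-k$.
\end{proof}

Groups with elementary abelian Sylow subgroups need a separate argument, which uses standard coprime methods.

\begin{lemma}\label{lem:components}
Let $q\ne p$ be a prime, and let $T$ be a $q$-group acting faithfully on a finite $\F_p$-vector space $V$.
Then $T$ has an abelian subgroup $A$ such that $V$ has at least $d(T)/3$ homogeneous components as an $A$-module.
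In particular $d(T)\le3\dim V$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup of $T$, so that $C_T(A)=A$.
Let $V_1,\dots,V_m$ be the homogeneous components of $V$.
The image of $\F_pA$ in $\End(V_i)$ is a finite field $K_i$, and $A$ embeds in $\prod_iK_i^\times$.
The group $T$ permutes the components, with kernel $T_1$ say, and $T_1/A$ embeds in $\prod_i\Aut(K_i)$.
Finally $T/T_1$ is a permutation group of degree $m$.
Each of $A$, $T_1/A$ and $T/T_1$ is therefore generated by at most $m$ elements.
\end{proof}

\begin{proposition}\label{prop:coprime}
Let $q\ne p$ be a prime, and let $F=S\rtimes C_q$, where $S$ is an elementary abelian $p$-group on which $C_q$ acts faithfully.
Then $\rho_p(F^d)\ge d/9$.
\end{proposition}

\begin{proof}
Let $U$ be a finite cover of $F^d$, and let $k=r_p(U)$.
Let $U_1$ be the preimage of $S^d$, and let $P$ be a Sylow $p$-subgroup of $U_1$.
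By the Frattini argument, a Sylow $q$-subgroup $Q$ of $N_U(P)$ maps onto $U/U_1\cong C_q^d$.
Since $P$ maps onto $S^d$, which is self-centralizing in $F^d$, we have $C_Q(P)\le U_1$.
Hence $T=Q/C_Q(P)$ satisfies $d(T)\ge d$.

By Thompson's critical subgroup theorem \cite[Theorem~5.3.11]{gorenstein}, $P$ has a characteristic subgroup $D$ such that $D/Z(D)$ is elementary abelian and $T$ acts faithfully on $D$.
Then $T$ also acts faithfully on $V=D/\Phi(D)$.
The group $D'$ is elementary abelian, of rank at most $k$, and commutation defines an alternating bilinear map $V\times V\to D'$.

Let $T_0=C_T(D')$.
Lemma~\ref{lem:components} gives $d(T/T_0)\le3k$, so $d(T_0)\ge d-3k$.
By the same lemma, there is an abelian subgroup $A\le T_0$ for which $V$ has $m\ge(d-3k)/3$ homogeneous components.
Since $A$ centralizes $D'$, two components are orthogonal unless their irreducible constituents are dual to each other.
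We can therefore choose at least $m/2$ pairwise orthogonal components, and a nonzero vector in each.
Lifts of these vectors generate an abelian subgroup of $D$ of rank at least $m/2$.
Thus $m\le2k$, and $d\le9k$.
\end{proof}

We can now assemble the proofs of the main results.
If $G_0$ is a section of $G$, then every cover of $G$ has a subgroup covering $G_0$, so $\rho_p(G_0)\le\rho_p(G)$.
Also $\rho_p(G_1\times G_2)\le\rho_p(G_1)+\rho_p(G_2)$ and $\rho_p(G)\le r_p(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The lower bound follows from Theorem~\ref{thm:classical}, because $C_p^d\le F^d$.
For the upper bound, let $Q$ be a cover of $S^d$ with $r_p(Q)=\rho_p(S^d)$.
The group $F^d$ maps onto $S^d$ with kernel of order prime to $p$.
So the fibre product $F^d\times_{S^d}Q$ is a cover of $F^d$ whose Sylow $p$-subgroups are isomorphic to those of $Q$.
Now apply Theorem~\ref{thm:classical} to $S^d$.

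(2) The upper bound is trivial.
Let $k=\rho_p(F^d)\ge1$.
We may assume that $k<d$.

Suppose first that $S$ is not elementary abelian.
Take a cover of $F^d$ of $p$-rank $k$.
Its Sylow $p$-subgroup covers $S^d$ and has normal rank at most $k$.
If $k\ge2$, then Proposition~\ref{prop:sections} gives $d\le10k\log_2k\le10k\log_2d$.
If $k=1$, then the same proposition, applied with $2$ in place of $k$, gives $d\le20$, and again $d\le10\log_2d$.

Now suppose that $S$ is elementary abelian, so that $F$ has no normal $p$-complement.
By Burnside's transfer theorem, $N_F(S)\ne C_F(S)$.
So for some prime $q\ne p$ there is a $q$-element $g\in N_F(S)$ that induces an automorphism of $S$ of order $q$.
Proposition~\ref{prop:coprime} applies to the section $S\gen g/\gen{g^q}$ of $F$ and gives $k\ge d/9$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Both $C_p^a$ and $C_{p^2}^b$ are subgroups of $G$, so the lower bound follows from Theorems~\ref{thm:classical} and~\ref{thm:main} (the cases $b\le1$ being trivial).
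For the upper bound, write $G=C_p^a\times B$ with $r_p(B)=b$, and use subadditivity of $\rho_p$.
\end{proof}

\section{Sections of linear groups}

We prove Theorem~\ref{thm:linear} using the graphs that Ruzsa and Szemer\'edi~\cite{RS} built from Behrend's sets~\cite{behrend}.

Fix $m\ge1$.
For large $N$, Behrend's construction gives a set $B\subseteq\{1,\dots,N\}$ with
\[
 |B|\ge Ne^{-O_m(\sqrt{\log N})}
\]
such that, for elements of $B$,
\begin{equation}\label{eq:behrend}
 b_1+\dots+b_m=mb\quad\Longrightarrow\quad b_1=\dots=b_m=b .
\end{equation}
To recall it, take $r=\ceil{\sqrt{\log N}}$, and let $u$ be the largest integer with $(mu)^r\le N$.
At least $u^{r-2}/r$ points of $\{0,\dots,u-1\}^r$ lie on a common sphere centred at the origin.
Read these points as the digits of integers in base $mu$, and add $1$ to each integer.
There are no carries in a sum of $m$ such digit strings, so \eqref{eq:behrend} follows from strict convexity of the ball.

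\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Choose $m\ge1$ such that $F$ embeds in $\UT_{m+1}(p)$.
Let $N=\lfloor n/(m+1)^2\rfloor$, and let $B$ be as above.
Consider the directed graph with vertex set
\[
 \Omega=\{0,\dots,m\}\times\{1,\dots,(m+1)N\}
\]
and with an edge from $(s-1,x)$ to $(s,y)$ whenever $y-x\in B$.
For $1\le x\le N$ and $b\in B$, call the path
\[
 (0,x),\ (1,x+b),\ \dots,\ (m,x+mb)
\]
a \emph{line}.
There are $d=N|B|$ lines, and every edge lies on at most one of them.
By \eqref{eq:behrend}, a line is the only directed path between its endpoints.
It follows that a directed path between two vertices of a line stays on that line.

Let $G$ be the group of $\Omega\times\Omega$ matrices $g$ over $\F_p$ with unit diagonal such that, for $u\ne v$, the entry $g_{uv}$ vanishes unless there is a directed path from $u$ to $v$.
This is a $p$-group, and it embeds in $\GL_n(p)$ because $|\Omega|\le n$.

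Let $\pi$ be a line and let $u,v\in\pi$.
In the sum $(gh)_{uv}=\sum_wg_{uw}h_{wv}$, only vertices $w\in\pi$ contribute.
So taking the $\pi\times\pi$ submatrix is a homomorphism $G\to\UT_{m+1}(p)$.
Together these maps give a homomorphism
\[
 \phi:G\longrightarrow\UT_{m+1}(p)^d .
\]
If $uv$ is an edge of $\pi$, then $\phi$ sends the elementary matrix $1+e_{uv}$ to the corresponding superdiagonal elementary matrix in the factor indexed by $\pi$, and to the identity in every other factor.
These elements generate $\UT_{m+1}(p)^d$, so $\phi$ is surjective.
The subgroup $\phi^{-1}(F^d)$ therefore maps onto $F^d$, and $d\ge n^2e^{-O_m(\sqrt{\log n})}$.
\end{proof}

\begin{remark}
Take $F=C_{p^2}$, and let $G\le\GL_n(p)$ be the $p$-group given by Theorem~\ref{thm:linear}.
Then $P=\F_p^n\rtimes G$ covers $C_{p^2}^d$ and has a self-centralizing elementary abelian normal subgroup of rank $n=d^{1/2+o(1)}$.
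By Proposition~\ref{prop:sections}, it also has an elementary abelian normal subgroup of rank $d^{1-o(1)}$.
So, unlike the Thompson--Mann bound, Theorem~\ref{thm:structure} and Proposition~\ref{prop:sections} need a hypothesis on all abelian normal subgroups, and not just on one maximal one.
Combining Theorems~\ref{thm:main} and~\ref{thm:linear} also shows that $\rho_p(\GL_n(p))=n^{2-o(1)}$ for fixed $p$.
\end{remark}

\section*{AI usage disclosure}

This note was written by an AI model.
None of the proofs depends on computer calculation.

\end{document}
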